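\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\AntiPL}{\mathsf{AntiPreLie}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Lie elements of the anti-pre-Lie operad]
{The anti-pre-Lie operad and its Lie elements in low arities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bai, Dotsenko, Liu and Wang on the morphism from the Lie operad to the anti-pre-Lie operad: it is injective up to arity four, and its kernel in arity five is generated by the standard identity. We obtain that identity in one line from two relations between multiplication operators, in every characteristic other than three. We then exclude all other identities by a single substitution of three polynomials, which replaces the use of Molev's theorem.
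\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A bilinear product $\circ$ on a vector space $A$, with commutator $[x,y]=x\circ y-y\circ x$, makes $A$ an \emph{anti-pre-Lie algebra} \cite{LiuBai} if for all $x,y,z\in A$ one has
\begin{align}
 &x\circ(y\circ z)-y\circ(x\circ z)=[y,x]\circ z, \label{eq:AP1}\\
 &[x,y]\circ z+[y,z]\circ x+[z,x]\circ y=0. \label{eq:AP2}
\end{align}
The commutator is then a Lie bracket, which gives a morphism of operads $\kappa\colon\Lie\to\AntiPL$. Bai, Dotsenko, Liu and Wang \cite[Theorem~2.8]{BDLW} proved that in characteristic zero $\kappa$ is injective in arities $n\le4$, and that its kernel in arity five is generated by the standard polynomial
\[
 \st_5=\sum_{\sigma\in S_4}\sgn(\sigma)
 \bigl[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},x_5]]]\bigr].
\]

Several routes to the identity $\st_5=0$ are available. The one in \cite[Appendix~A]{BDLW} derives a linear system for three alternated expressions of degree five, using the absence of the sign representation in arities three and four. The identity also follows from the work of Filippov \cite{Fil95,Fil98} on antiderivations and $\delta$-derivations, which we quote in the form given by Zusmanovich \cite[Lemma~4.4]{Zus}; see Section~\ref{sec:delta}. Dzhumadil'daev and Zusmanovich \cite{DZ} applied that work to commutative $2$-cocycles. Recently Dotsenko, Petukhov, Wang and Zhang \cite[Lemma~3.2]{DPWZ} gave a direct calculation in six variables showing that every such cocycle annihilates the values of $\st_5$. Applied to the natural pairing on the semidirect product $A\ltimes A^*$, it gives the shortest earlier proof known to us.

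To rule out further identities, \cite{BDLW} uses Molev's determination \cite{Molev} of the cocharacters of the Lie algebra of vector fields on the line. Molev's formulas are proved again in \cite{DPWZ}. That paper also shows that all identities of this Lie algebra follow from $\st_5$, a result it credits independently to Hao and Chen, and thereby describes $\ker\kappa$ in all arities.

Our aim is to prove the theorem of \cite{BDLW} (Theorem~\ref{thm:main} below) without any of these results. In the first half of the proof, we collect the left and right multiplications by $x_1,\dots,x_4$ into two elements $\ell$ and $r$ of an associative algebra, in such a way that the standard identity reads $a^4=0$ for $a=\ell-r$. The axioms give
\[
 \ell^2=ra,\qquad ra^2=-\ell a^2,
\]
and in any ring these two relations force $3a^4=0$. No calculation with nonassociative monomials of degree five is needed. In the second half, one substitution shows that each of the remaining irreducible constituents of $\Lie(n)$, $n\le5$, survives in $\AntiPL(n)$.

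The ingredients have precedents. Encoding alternating sums by Grassmann variables is the device of Rosset's proof of the Amitsur--Levitzki theorem \cite{Rosset}, see also \cite{Procesi}; Dzhumadil'daev \cite{Dzh} used it for vector fields. The first relation above is equivalent to \cite[Lemma~A.1]{BDLW}. The second is an instance of \cite[Eq.~(5)]{DPWZ}, which is traced there to Molev. Detecting irreducible modules by substitutions is a standard method in the theory of polynomial identities. Our contribution is the observation that the two relations alone suffice, together with the explicit table in Section~\ref{sec:kernel}.

Section~\ref{sec:standard} proves the standard identity, and Section~\ref{sec:lie} completes the proof of the theorem. Section~\ref{sec:delta}, which is not needed for the theorem, shows that the same argument proves the statements on $\delta$-derivations and cocycles mentioned above.

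The ground field $\bk$ has characteristic zero, except in Section~\ref{sec:standard}, where it is arbitrary. We write $S^\lambda$ for the irreducible $S_n$-module indexed by a partition $\lambda$ of $n$, and $\sum_\cyc$ for the sum over the three cyclic permutations of $x,y,z$.

\section{The standard identity in anti-pre-Lie algebras}\label{sec:standard}

In this section, we rewrite the axioms in terms of multiplication operators, extract two relations from them, and deduce the standard identity.

\subsection{Multiplication operators}

Let $A$ be an anti-pre-Lie algebra. Summing \eqref{eq:AP1} cyclically and using \eqref{eq:AP2}, we get
\begin{equation}\label{eq:AP3}
 x\circ[y,z]+y\circ[z,x]+z\circ[x,y]=0.
\end{equation}
The difference of \eqref{eq:AP2} and \eqref{eq:AP3} is the Jacobi identity. Put $L_xy=x\circ y$, $R_xy=y\circ x$ and $\ad_x=L_x-R_x$. As identities of operators acting on $z$, the relations \eqref{eq:AP1}, \eqref{eq:AP2}, \eqref{eq:AP3} and the Jacobi identity read, respectively,
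\begin{align}
 L_{[x,y]}&=-(L_xL_y-L_yL_x), \label{eq:op1}\\
 L_{[x,y]}&=-(R_x\ad_y-R_y\ad_x), \label{eq:op2}\\
 R_{[x,y]}&=-(L_x\ad_y-L_y\ad_x), \label{eq:op3}\\
 \ad_{[x,y]}&=\ad_x\ad_y-\ad_y\ad_x. \label{eq:op4}
\end{align}

Fix $x_1,\dots,x_4\in A$, and let $G$ be the exterior algebra on $\xi_1,\dots,\xi_4$. In the associative algebra $G\otimes\End(A)$, where the $\xi_i$ commute with all operators, set
\[
 \ell=\sum_i\xi_iL_{x_i},\qquad r=\sum_i\xi_iR_{x_i},\qquad a=\ell-r=\sum_i\xi_i\ad_{x_i}.
\]
In a product of $k$ factors taken from $\ell,r,a$, the coefficient of $\xi_{i_1}\cdots\xi_{i_k}$ is the corresponding product of operators, alternated over $x_{i_1},\dots,x_{i_k}$. For example, the coefficient of $\xi_1\xi_2$ in $ra$ is $R_{x_1}\ad_{x_2}-R_{x_2}\ad_{x_1}$.

\subsection{The standard identity of degree five}

\begin{lemma}\label{lem:relations}
We have $\ell^2=ra$ and $ra^2=-\ell a^2$.
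\end{lemma}

\begin{proof}
The first relation says that the right-hand sides of \eqref{eq:op1} and \eqref{eq:op2} agree. For the second, replace $y$ by $[y,z]$ in \eqref{eq:op2} and sum cyclically. The left-hand side vanishes by the Jacobi identity, so
\[
 \sum_\cyc R_x\ad_{[y,z]}=\sum_\cyc R_{[y,z]}\ad_x.
\]
Take $(x,y,z)=(x_i,x_j,x_k)$. By \eqref{eq:op4}, the sum on the left is the coefficient of $\xi_i\xi_j\xi_k$ in $r\cdot a^2$. By \eqref{eq:op3}, the sum on the right is its coefficient in $(-\ell a)\cdot a$.
\end{proof}

\begin{proposition}\label{prop:standard}
Every anti-pre-Lie algebra satisfies $3\,\st_5=0$.
\end{proposition}

\begin{proof}
Since $a=\ell-r$, the second relation of Lemma~\ref{lem:relations} gives $a^3=2\ell a^2=-2ra^2$. Combining this with $\ell^2=ra$, we obtain
\begin{equation}\label{eq:chain}
 a^4=2\ell a^3=4\ell^2a^2=4ra^3=-2a^4.
\end{equation}
Hence $3a^4=0$. The coefficient of $\xi_1\xi_2\xi_3\xi_4$ in $a^4$ is the operator $x_5\mapsto\st_5(x_1,\dots,x_5)$.
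\end{proof}

\begin{remark}
The proof uses no division, so it is valid over any commutative ring. The factor $3$ cannot be removed: in characteristic three, every Lie algebra is the commutator algebra of the anti-pre-Lie product $x\circ y=-[x,y]$, cf.\ \cite[Remark~2.9]{BDLW}.
\end{remark}

\section{Lie elements in the anti-pre-Lie operad}\label{sec:lie}

In this section, we bound the image of $\kappa$ from below using one example, and then count dimensions.

\subsection{Recollections on Lie polynomials and symmetric groups}

We need only the following textbook facts. The space $\Lie(n)$ of multilinear Lie polynomials has the basis
\begin{equation}\label{eq:basis}
 \ad_{x_{\sigma(1)}}\cdots\ad_{x_{\sigma(n-1)}}x_n,\qquad\sigma\in S_{n-1},
\end{equation}
so its dimension is $(n-1)!$, see \cite{Reutenauer}. If $P$ and $Q$ are the row and column groups of a Young tableau of shape $\lambda$, and
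\[
 c_\lambda=\Bigl(\sum_{p\in P}p\Bigr)\Bigl(\sum_{q\in Q}\sgn(q)\,q\Bigr),
\]
then $\bk S_nc_\lambda\cong S^\lambda$. In particular, an $S_n$-module on which $c_\lambda$ acts by a nonzero operator contains $S^\lambda$. The dimension of $S^\lambda$ is given by the hook length formula, and the sign representation of $S_4$ induces the $S_5$-module $S^{2,1^3}\oplus S^{1^5}$. For these facts, see \cite[Lecture~4]{FH}.

\subsection{Vector fields on the line}

Let $W=\bk[t]$ and $\partial=d/dt$. We equip $W$ with the product
\[
 f\circ g=-fg'-2f'g,
\]
an example going back to \cite{LiuBai}. Its commutator is $[f,g]=fg'-f'g$, the bracket of vector fields on the line. Identity \eqref{eq:AP1} holds because $-L_f=f\partial+2f'$, and the commutator of $f\partial+2f'$ with $g\partial+2g'$ is $[f,g]\partial+2[f,g]'$. Identity \eqref{eq:AP2} holds because the cyclic sums of $(fg'-f'g)h'$ and of $(fg''-f''g)h$ are determinants with two equal rows. Thus $W$ is an anti-pre-Lie algebra.

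For three elements of a Lie algebra, put
\[
 T_{f_1,f_2,f_3}=\sum_{\sigma\in S_3}\sgn(\sigma)\ad_{f_{\sigma(1)}}\ad_{f_{\sigma(2)}}\ad_{f_{\sigma(3)}}.
\]
The following formula is classical, cf.\ \cite{LL}.

\begin{lemma}\label{lem:wronskian}
In $W$, the operator $T_{f_1,f_2,f_3}$ is multiplication by $-2w$, where $w=\det\bigl(f_j^{(i-1)}\bigr)_{1\le i,j\le3}$ is the Wronskian.
\end{lemma}

\begin{proof}
Put $\theta=\sum_i\xi_if_i$, so that $a=\sum_i\xi_i\ad_{f_i}=\theta\partial-\theta'$. The elements $\theta,\theta',\theta''$ anticommute and have square zero. Therefore
\[
 a^2=\theta\theta'\partial-\theta\theta'',\qquad
 a^3=a^2\cdot a=-\theta\theta'\theta''+\theta\theta''\theta'=-2\theta\theta'\theta''.
\]
Now compare the coefficients of $\xi_1\xi_2\xi_3$.
\end{proof}

\subsection{The kernel in arities at most five}\label{sec:kernel}

\begin{theorem}[{\cite[Theorem~2.8]{BDLW}}]\label{thm:main}
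For $n\le4$, the map $\kappa\colon\Lie(n)\to\AntiPL(n)$ is injective. For $n=5$, its kernel is the $S_5$-submodule generated by $\st_5$, and is isomorphic to $S^{2,1^3}$.
\end{theorem}

\begin{proof}
For each partition $\lambda$ of $n$ in the table below, fill the first row of the Young diagram with variables $x_1,x_2,\dots$, the second with $y_1,y_2,\dots$, and the third with $z_1$. Write $T=T_{x_1,y_1,z_1}$. The table gives a multilinear Lie polynomial $F_\lambda$ that is skew-symmetric in the variables of each column, and its value in $W$ under the substitution
\[
 x_i\mapsto1,\qquad y_i\mapsto t^4,\qquad z_1\mapsto t.
\]
Under this substitution $\ad_{x_i}$ becomes $\partial$, and by Lemma~\ref{lem:wronskian} the operator $T$ becomes multiplication by $24t^2$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$\lambda$ & $\dim S^\lambda$ & $F_\lambda$ & value in $W$\\
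\hline
$(1)$ & $1$ & $x_1$ & $1$\\
$(k,1)$, $1\le k\le4$ & $k$ & $\ad_{x_k}\cdots\ad_{x_1}y_1$ & $\partial^k(t^4)$\\
$(2,1,1)$ & $3$ & $T(x_2)$ & $24t^2$\\
$(3,2)$ & $5$ & $[[x_1,y_1],[x_3,[x_2,y_2]]]$ & $[4t^3,12t^2]=-48t^4$\\
$(3,1,1)$ & $6$ & $[x_3,T(x_2)]$ & $48t$\\
$(2,2,1)$ & $5$ & $T([x_2,y_2])$ & $96t^5$\\
\hline
\end{tabular}
\end{center}
All these values are nonzero. Since $F_\lambda$ is skew-symmetric in the columns and the substitution is constant along the rows, the value of $c_\lambda F_\lambda$ is $|P|\,|Q|$ times that of $F_\lambda$. As $W$ is an anti-pre-Lie algebra, it follows that $c_\lambda\kappa(F_\lambda)\ne0$, so $\kappa(\Lie(n))$ contains $S^\lambda$. For $n=1,\dots,5$, the dimension of $\kappa(\Lie(n))$ is therefore at least
\[
 1,\qquad 1,\qquad 2,\qquad 3+3=6,\qquad 4+5+6+5=20,
\]
respectively. Since $\dim\Lie(n)=(n-1)!$, the map $\kappa$ is injective for $n\le4$, and its kernel in arity five has dimension at most $4$.

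By Proposition~\ref{prop:standard}, that kernel contains the submodule $N$ generated by $\st_5$. The polynomial $\st_5$ is a signed sum of distinct elements of the basis \eqref{eq:basis}, and it is skew-symmetric in four variables. Hence $N$ is a nonzero quotient of $S^{2,1^3}\oplus S^{1^5}$. The module $S^{1^5}$ does not occur in $\Lie(5)$, because alternating a monomial \eqref{eq:basis} over its three innermost variables gives zero by the Jacobi identity. Thus $N\cong S^{2,1^3}$ has dimension $4$, and is the whole kernel.
\end{proof}

\section{Relationship to \texorpdfstring{$\delta$}{delta}-derivations and commutative 2-cocycles}\label{sec:delta}

In this section, we check that the argument of Section~\ref{sec:standard} also covers the more general results recalled in the introduction. Let $\rho$ be a representation of a Lie algebra $\mathfrak g$ on a vector space $V$, and let $\delta\in\bk$. A linear map $D\colon\mathfrak g\to V$ is a \emph{$\delta$-derivation} if
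\[
 D[x,y]=\delta(\rho_xDy-\rho_yDx),\qquad x,y\in\mathfrak g.
\]

\begin{proposition}[Filippov, Zusmanovich {\cite[Lemma~4.4]{Zus}}]\label{prop:delta}
If $\delta\ne1,\frac12$, then every $\delta$-derivation vanishes on all values of $\st_5$ in $\mathfrak g$.
\end{proposition}

\begin{proof}
Put $x\circ y=\delta\rho_xDy\in V$, so that $x\circ y-y\circ x=D[x,y]$. Applying $D$ to the Jacobi identity gives $\sum_\cyc x\circ[y,z]=\sum_\cyc[x,y]\circ z$. On the other hand,
\[
 \sum_\cyc x\circ[y,z]=\delta^2\sum_\cyc(\rho_x\rho_y-\rho_y\rho_x)Dz=\delta\sum_\cyc[x,y]\circ z.
\]
Since $\delta\ne1$, both sums vanish, so \eqref{eq:AP2} and \eqref{eq:AP3} hold.

Define $\ell,r\in G\otimes\Hom(\mathfrak g,V)$ and $a=\sum_i\xi_i\ad_{x_i}\in G\otimes\End(\mathfrak g)$ as before, and put $p=\delta\sum_i\xi_i\rho_{x_i}$. Then $\ell=pD$ and $\ell-r=Da$. The proof of $ra^2=-\ell a^2$ used only \eqref{eq:AP2}, \eqref{eq:AP3} and the Jacobi identity, so $Da^3=2\ell a^2=-2ra^2$. The coefficient of $\xi_i\xi_j$ in $p\ell$ is $\delta L_{[x_i,x_j]}$, so \eqref{eq:op2} gives $p\ell=-\delta ra$. The chain \eqref{eq:chain} becomes
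\[
 Da^4=2pDa^3=4p\ell a^2=-4\delta ra^3=2\delta Da^4,
\]
and $Da^4=0$ because $\delta\ne\frac12$.
\end{proof}

\begin{remark}
For an anti-pre-Lie algebra, the identity map is a $(-1)$-derivation with values in the representation $-L$, and the factor $3$ in Proposition~\ref{prop:standard} is $1-2\delta$. A commutative $2$-cocycle on $\mathfrak g$ is a symmetric bilinear form $\psi$ with $\sum_\cyc\psi(x,[y,z])=0$. For such a form, $x\mapsto\psi(x,-)$ is a $(-1)$-derivation with values in the coadjoint representation \cite[Proposition~1.1]{DZ}. Proposition~\ref{prop:delta} then says that the values of $\st_5$ lie in the radical of $\psi$, which is the dual form of \cite[Lemma~3.2]{DPWZ}.
\end{remark}

\end{document}
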